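\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\neigh}{\mathcal{N}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rec}{\operatorname{Rec}}
\newcommand{\dmax}{d_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Broadcast gossip averaging algorithms: sharp estimates of the asymptotical error, with and without interference}
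\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean square error of the Broadcast Gossip Algorithm and of its version with message collisions. On every connected regular network of $N$ nodes, directed or not, and for every transmission probability, we prove that the error is of exact order $\kappa/N$, where $\kappa$ is the mean number of nodes which share a received message. Hence the algorithms are asymptotically unbiased on such networks if and only if $\kappa=o(N)$. Without collisions, we compute the error in closed form on a class which contains rings, toroidal grids and hypercubes, and we find the order of the worst-case error on every connected network. On arbitrary networks we give a necessary and sufficient condition for unbiasedness, which does not involve the mixing parameter, and we show that no condition on the degrees alone can replace it.
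\end{abstract}

\section{Introduction}
Many estimation tasks in a network reduce to computing the average of numbers held by its nodes. On a wireless medium, a simple way to do so is to let nodes transmit at random times, and to let whoever hears a value move towards it by a fraction $q$ of the difference. This is the Broadcast Gossip Algorithm (BGA). If each node transmits with probability $p$ at every step, and simultaneous messages destroy each other at the receiver, one obtains the Collision Broadcast Gossip Algorithm (CBGA) of Frasca and Fagnani~\cite{FF10}. Both algorithms reach an agreement, but on a random value. For independent initial data of unit variance, the mean square distance of this value from the average is the trace of a matrix $B$, and an algorithm is called asymptotically unbiased if $\trace B$ vanishes as the number $N$ of nodes grows.

The main result of~\cite{FF10} is that both algorithms are asymptotically unbiased on Abelian Cayley graphs with a fixed generating set. Later work gave upper bounds on more general graphs. Upper bounds, however, do not tell when the algorithms fail, nor what interference does to the error.

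Our first contribution is to answer these questions on all regular graphs, and thus on all Cayley graphs, of any degree. Let $\kappa$ be the mean number of receivers of a message, as seen from a typical successful reception. This number equals the degree for the BGA, and is an explicit function of $p$ and of the overlaps between neighborhoods for the CBGA. We prove that, for both algorithms and all $p,q\in(0,1)$,
\begin{equation}\label{eq:main}
\frac{q}{4}\,\frac{\kappa}{N}\;\le\;\trace B\;\le\;\frac{200\,q}{(1-q)^3}\,\frac{\kappa}{N}.
\end{equation}
Unbiasedness is therefore equivalent to $\kappa=o(N)$. In particular, on some dense graphs collisions reduce the error from order $1$ to order $1/N$. For the BGA on symmetric regular graphs we go further: we determine $\trace B$ within a factor $2$ for all $q$, and exactly when there are no triangles.

Our second contribution concerns arbitrary graphs. We show that $\trace B$ is a power series in $q$ with nonnegative coefficients, and that unbiasedness holds exactly when each coefficient vanishes in the limit. We also find the order of the worst-case error of the BGA on every graph. For the trace, the picture of regular graphs does not extend: we exhibit two sequences of graphs with the same degrees, of which only one is unbiased.

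\subsection*{Related works}
The mean square analysis of randomized consensus is developed in~\cite{FZ08}, where the error of the BGA on the complete graph is computed. A general expression of the variance through eigenvectors is in~\cite{TJ10}. Upper bounds for the BGA in terms of the Laplacian spectrum appear in~\cite{AYSS09,FF10b}. On the basis of simulations, \cite{FF10b} conjectures that the error is $\Theta(d/N)$ on (almost) regular graphs of degree $d$, and observes that it increases with $q$.

The best previous bounds that we know are due to Frasca and Hendrickx. They prove in~\cite{FH13} that on balanced graphs the error of the BGA is at most $\gamma/(N+\gamma)$ times the variance of the data, with $\gamma=q\dmax/(1-q)$. This is the upper half of the conjecture. In~\cite{FH13b} they extend the method to packet losses and interference. Our Proposition~\ref{prop:upper} is a weighted form of their argument, combined with the variance drop inequality of~\cite{MB07}. We do not claim its idea. What is new here is the expansion in $q$, the lower bounds, the closed formulas, and the upper bound in terms of $\kappa$, which can be far smaller than the degree. An exact variance on regular graphs was found in~\cite{BCG23} for different dynamics, in which one node at a time polls its neighbors.

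\subsection*{Paper structure}
Section~\ref{sec:statement} recalls the algorithms. Section~\ref{sec:prelim} contains the results which hold for both, including the lower bound in~\eqref{eq:main}. Section~\ref{sec:NoColl} treats the BGA, and Section~\ref{sec:Coll} completes the proof of~\eqref{eq:main} for the CBGA. Open points are listed in Section~\ref{sec:conclusion}.

\subsection*{Notations and preliminaries}
Throughout, $\G=(\V,\E)$ is a strongly connected directed graph without self-loops, with $N\ge2$ nodes. We write $\neigh_v^\pm$ for the out- and in-neighborhoods of $v$, and $d_v^\pm$ for their sizes. The adjacency matrix has $A_{uv}=1$ when $v\in\neigh_u^-$, and the Laplacian is $L=\diag(d^-)-A$. The graph is \emph{balanced} if $d_v^+=d_v^-$ for all $v$, and \emph{$d$-regular} if $d_v^+=d_v^-=d$ for all $v$. It is \emph{symmetric} if $A=A^*$, in which case we omit the signs. On balanced graphs, $\dmax$ and $\bar d$ are the largest and the mean degree.

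We let $e_v$ be the canonical basis vectors, $\1$ the vector of ones, and $\Omega=I-N^{-1}\1\1^*$. Norms are Euclidean for vectors and spectral for matrices. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. For a vector $\pi$ and a set $U\subseteq\V$ we put $\pi(U)=\sum_{u\in U}\pi_u$.

\section{Broadcast gossip averaging algorithms}\label{sec:statement}
Node $u$ holds a real value $x_u(t)$, and $q\in(0,1)$ is fixed. If at time $t$ node $u$ receives from $v$, then
\[
x_u(t+1)=(1-q)x_u(t)+q\,x_v(t).
\]
Nodes which receive nothing keep their values. Receptions are drawn independently at each step, by one of the following rules.

\medskip\noindent\textbf{Broadcast Gossip Algorithm.} A uniformly random node transmits, and all its out-neighbors receive from it.

\medskip\noindent\textbf{Collision Broadcast Gossip Algorithm.} Each node is active with probability $p\in(0,1)$, independently of the others. Node $u$ receives from $v\in\neigh_u^-$ when $v$ is the only active node of $I_u:=\neigh_u^-\cup\{u\}$.

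\medskip
In a given step, let $R_v$ be the set of nodes which receive from $v$, and let $\rec=\bigcup_vR_v$. Put $\sigma(u)=v$ if $u\in R_v$, and $\sigma(u)=u$ if $u\notin\rec$. Define a random matrix $H$ by $(Hx)_u=x_u-x_{\sigma(u)}$. Then
\[
x(t+1)=P(t)x(t),\qquad P(t)=I-qH(t),
\]
where the $H(t)$ are independent copies of $H$. The law of $H$ does not involve $q$. Its mean $\bar H$ is $L/N$ for the BGA, and $\diag\big(p(1-p)^{d_u^-}\big)L$ for the CBGA.

We use the following fact~\cite[Corollary~3.2]{FZ08}. If $P(t)$ are i.i.d.\ stochastic matrices with almost surely positive diagonal and irreducible mean, then almost surely $P(t-1)\cdots P(0)\to\1\rho^*$ for a random probability vector $\rho$. Thus all nodes converge to $\rho^*x(0)$, and the mean square error with respect to the initial average is $x(0)^*Bx(0)$, where
\[
B=\Exp\big[(\rho-N^{-1}\1)(\rho-N^{-1}\1)^*\big].
\]

\begin{definition}
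An algorithm is \emph{asymptotically unbiased} on a sequence of graphs with $N\to\infty$ if $\trace B\to0$. Here $q$ is fixed, while $p$ may depend on $N$.
\end{definition}

The quantity which governs the error on regular graphs is
\[
\kappa=\frac{\Exp\sum_v|R_v|^2}{\Exp\sum_v|R_v|}.
\]
For the BGA on a $d$-regular graph, $\kappa=d$. For the CBGA it is computed in~\eqref{eq:kappa} below.

\section{Mathematical models and techniques}\label{sec:prelim}
All results of this section hold for both algorithms.

\subsection{Mean square analysis}
Let
\[
\pi=\Exp\rho,\quad \Pi=\diag(\pi),\quad \Pi_0=\Pi-\pi\pi^*,\quad S=\Exp[\rho\rho^*],\quad \Sigma=S-\pi\pi^*.
\]
Separating the first step gives $\rho=P(0)^*\rho'$, where $\rho'$ is distributed as $\rho$ and is independent of $P(0)$. Taking first moments, $\pi^*\bar H=0$, so $\pi$ is positive and does not depend on $q$. Taking second moments,
\begin{equation}\label{eq:stat}
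\bar H^*\Sigma+\Sigma\bar H=\bar H^*S+S\bar H=q\,\Gamma(S),\qquad\text{where }\Gamma(X):=\Exp[H^*XH].
\end{equation}
Note that $B=\Sigma+(\pi-N^{-1}\1)(\pi-N^{-1}\1)^*$. Hence $B=\Sigma$ when $\pi$ is uniform, which is the case for the BGA on balanced graphs and for the CBGA on regular graphs.

For symmetric $X$, define
\[
\T(X)=\int_0^\infty e^{-\tau\bar H^*}\,\Gamma(X)\,e^{-\tau\bar H}\,d\tau .
\]
The integral converges, because $\Gamma(X)\1=0$ and $e^{-\tau\bar H}\to\1\pi^*$ exponentially fast. The matrix $Y=\T(X)$ is the only symmetric solution of
\begin{equation}\label{eq:lyap}
\bar H^*Y+Y\bar H=\Gamma(X),\qquad Y\1=0.
\end{equation}
Indeed, the difference $Z$ of two solutions satisfies $Z=e^{-\tau\bar H^*}Ze^{-\tau\bar H}\to0$. The map $\T$ is linear, preserves the order $\preceq$, and does not depend on $q$.

\begin{lemma}[Comparison]\label{lem:comp}
We have $\T(\Pi)=\Pi_0$ and $\Sigma=q\T(\pi\pi^*+\Sigma)$. If a symmetric matrix $Y$ satisfies $Y\succeq q\T(\pi\pi^*+Y)$, then $Y\succeq\Sigma$. The same holds with both inequalities reversed.
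\end{lemma}
\begin{proof}
Write $(a-b)^2=2a(a-b)-(a^2-b^2)$ and apply $\pi^*\bar H=0$ to the vector $(x_u^2)_u$. This gives
\[
x^*\Gamma(\Pi)x=\sum_u\pi_u\Exp(x_u-x_{\sigma(u)})^2=2x^*\Pi\bar Hx .
\]
So $\Pi_0$ solves~\eqref{eq:lyap} for $X=\Pi$. The equation for $\Sigma$ follows from~\eqref{eq:stat} and $\Sigma\1=0$.

Every symmetric $Z$ satisfies $-c\Pi\preceq Z\preceq c\Pi$ for some $c>0$. Since $\T(\Pi)\preceq\Pi$, all $\T^k(Z)$ satisfy the same bounds, and so
\begin{equation}\label{eq:vanish}
q^k\T^k(Z)\to0\qquad\text{as }k\to\infty.
\end{equation}
For $Z=Y-\Sigma$, the assumption gives $Z\succeq q\T(Z)$, hence $Z\succeq q^k\T^k(Z)$ for all $k$, and $Z\succeq0$. The reverse case is identical.
\end{proof}

\begin{theorem}[Unbiasedness on arbitrary graphs]\label{th:series}
Let $a_0=\|\pi-N^{-1}\1\|^2$, and $a_k=\trace\T^k(\pi\pi^*)$ for $k\ge1$. These numbers are nonnegative, do not depend on $q$, and satisfy
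\[
\trace B=\sum_{k\ge0}a_kq^k,\qquad\sum_{k\ge1}a_k\le1.
\]
In particular, $\trace B$ is nondecreasing and convex in $q$. An algorithm is asymptotically unbiased if and only if $a_k\to0$ for every fixed $k$. If this happens for one value of $q$, it happens for all.
\end{theorem}
\begin{proof}
Iterating the equation for $\Sigma$ and using~\eqref{eq:vanish}, we get $\Sigma=\sum_{k\ge1}q^k\T^k(\pi\pi^*)$, where all terms are positive semidefinite. Since $\pi\pi^*=\Pi-\T(\Pi)$,
\[
\sum_{k=1}^K\T^k(\pi\pi^*)=\T(\Pi)-\T^{K+1}(\Pi)\preceq\Pi,
\]
and $\trace\Pi=1$. The criterion follows from $a_Kq^K\le\trace B\le a_0+\dots+a_K+q^K$, valid for every $K$.
\end{proof}

\subsection{Bounds for both algorithms}
Let $\omega=\max_v\pi(\neigh_v^+\cup\{v\})$. The following bound is proved by the method of~\cite{FH13}.

\begin{proposition}[Upper bound]\label{prop:upper}
On every graph,
\[
\Sigma\preceq\frac{q\omega}{1-q+q\omega}\,\Pi_0\preceq\frac{q\omega}{1-q}\,\Pi .
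\]
\end{proposition}
\begin{proof}
We first show that $\Gamma(\pi\pi^*)\preceq\omega\Gamma(\Pi)$. This means that, for $y=Hx$,
\[
\Exp\Big(\sum_u\pi_uy_u\Big)^2\le\omega\sum_u\pi_u\Exp y_u^2 .
\]
For the BGA, $y$ is supported on one out-neighborhood, and the Cauchy--Schwarz inequality suffices. For the CBGA, consider the orthonormal basis
\[
\chi_U=\prod_{v\in U}\frac{\1_{\{v\text{ active}\}}-p}{\sqrt{p(1-p)}},\qquad U\subseteq\V.
\]
As $y_u$ depends only on the activity in $I_u$, we can write $y_u=\sum_{U\subseteq I_u}\hat y_u(U)\chi_U$. If $v\in U\subseteq I_u$, then $u\in\neigh_v^+\cup\{v\}$. Since $\sum_u\pi_uy_u$ has mean zero,
\[
\Exp\Big(\sum_u\pi_uy_u\Big)^2=\sum_{U\ne\emptyset}\Big(\sum_{u:\,U\subseteq I_u}\pi_u\hat y_u(U)\Big)^2\le\omega\sum_{U\ne\emptyset}\sum_{u:\,U\subseteq I_u}\pi_u\hat y_u(U)^2,
\]
and the claim follows.

Consequently $\T(\pi\pi^*)\preceq\omega\Pi_0$. With $b=q\omega/(1-q+q\omega)\le1$,
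\[
q\T(\pi\pi^*+b\Pi_0)=q\T\big((1-b)\pi\pi^*+b\Pi\big)\preceq q\big((1-b)\omega+b\big)\Pi_0=b\Pi_0 .
\]
We conclude by Lemma~\ref{lem:comp}.
\end{proof}

\begin{corollary}[Bounded degree]
On graphs of bounded out-degree, each algorithm is asymptotically unbiased if and only if $\max_v\pi_v\to0$. On symmetric graphs of bounded degree, regular or not, and for fixed $p$, both have $\trace B=O(1/N)$.
\end{corollary}
\begin{proof}
We have $(\max_v\pi_v-1/N)^2\le a_0\le\max_v\pi_v$, and $\trace\Sigma=O(\max_v\pi_v)$ by Proposition~\ref{prop:upper}. On symmetric graphs, $\pi$ is uniform for the BGA, and $\pi_u$ is proportional to $(1-p)^{-d_u}$ for the CBGA.
\end{proof}

On a $d$-regular graph all nodes have the same probability $\ell$ of receiving, and
\begin{equation}\label{eq:Q}
\bar H=\ell\,(I-Q),\qquad Q=A/d ,
\end{equation}
where $Q$ is doubly stochastic.

\begin{proposition}[Lower bound]\label{prop:lower}
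On every regular graph, $\displaystyle\trace B\ge\frac{q(1+\kappa)}{4N}$.
\end{proposition}
\begin{proof}
Take traces in~\eqref{eq:stat}. Since $\|Q\|\le1$, $B\succeq0$ and $S\succeq N^{-2}\1\1^*$,
\[
4\ell\trace B\ge\ell\trace\big((2I-Q-Q^*)B\big)=q\trace\Gamma(S)\ge\frac q{N^2}\,\Exp\|H^*\1\|^2 .
\]
No node both sends and receives. The vector $H^*\1$ equals $1$ on $\rec$, and $-|R_v|$ at every other node $v$. Hence $\Exp\|H^*\1\|^2=\Exp|\rec|+\Exp\sum_v|R_v|^2=N\ell(1+\kappa)$.
\end{proof}

\section{Broadcast without collisions}\label{sec:NoColl}
This section is about the BGA. On a $d$-regular graph, Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
\frac{q(d+1)}{4N}\le\trace B\le\frac{q(d+1)}{(1-q)N},
\]
which proves~\eqref{eq:main} for this algorithm. We now consider less structured graphs and more precise estimates.

Let $\theta$ be the least number such that $\Sigma\preceq\theta\,\Pi_0$. It is the largest possible ratio between the variance of the consensus value and the $\pi$-weighted variance of the data.

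\begin{theorem}[Worst-case error of BGA]\label{th:worst}
On every graph,
\[
\frac{q\,\omega}{3}\le\theta\le\frac{q\,\omega}{1-q}.
\]
On balanced graphs $\theta=N\|B\|$ and $\omega=(\dmax+1)/N$. Hence on these graphs the worst-case relative error vanishes if and only if $\dmax=o(N)$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Fix $v$ and put $\delta=d_v^-\ge1$. From $\pi^*L=0$ we get $\pi(\neigh_v^+)=\delta\pi_v$. The variable $\pi^*He_v$ equals $-\delta\pi_v$ if $v$ transmits, $\pi_v$ if one of its in-neighbors transmits, and $0$ otherwise. The $(v,v)$ entry of~\eqref{eq:stat}, multiplied by $N$, thus gives
\[
2e_v^*\Sigma Le_v\ge qN\,\Exp(\pi^*He_v)^2=q\,\delta(\delta+1)\pi_v^2 .
\]
Moreover, $(Le_v)^*\Pi(Le_v)=\delta(\delta+1)\pi_v$. Since $0\preceq\Sigma\preceq\theta\Pi$, the Cauchy--Schwarz inequality yields $e_v^*\Sigma Le_v\le\theta\pi_v\sqrt{\delta(\delta+1)}$. Therefore
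\[
\theta\ge\frac q2\sqrt{\delta(\delta+1)}\,\pi_v\ge\frac q3(\delta+1)\pi_v=\frac q3\,\pi(\neigh_v^+\cup\{v\}).\qedhere
\]
\end{proof}

In the rest of the section $\G$ is \emph{symmetric}. Then $\pi$ is uniform, $\T(I)=\Omega$, and
\begin{equation}\label{eq:Tsym}
\T(X)=\int_0^\infty e^{-\tau L}\,N\Gamma(X)\,e^{-\tau L}\,d\tau,\qquad x^*N\Gamma(X)x=\sum_v(y^v)^*Xy^v,
\end{equation}
where $y_u^v=x_u-x_v$ for $u\in\neigh_v$, and $y_u^v=0$ otherwise.

\begin{lemma}\label{lem:two}
We have $\T(\1\1^*)=L/2$. Moreover, $N\Gamma(L)=\tilde L$, where
\[
x^*\tilde Lx=\sum_{\{u,v\}\text{ edge}}|\neigh_u\cup\neigh_v|\,(x_u-x_v)^2 .
\]
\end{lemma}
\begin{proof}
As $\1^*y^v=-(Lx)_v$, we have $N\Gamma(\1\1^*)=L^2$, which gives the first claim. Next,
\[
x^*N\Gamma(L)x=\sum_v\sum_{\{a,b\}\text{ edge}}(y_a^v-y_b^v)^2 .
\]
A term equals $(x_a-x_b)^2$ if both $a$ and $b$ are in $\neigh_v$. It equals $(x_a-x_v)^2$ if only $a$ is, and $0$ if neither is. For a given edge $\{u,w\}$, the square $(x_u-x_w)^2$ arises $|\neigh_u\cap\neigh_w|$ times in the first way, and $|\neigh_u\setminus\neigh_w|+|\neigh_w\setminus\neigh_u|$ times in the second.
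\end{proof}

\begin{theorem}[Error of BGA on symmetric graphs]\label{th:sym}
For $g>0$, let
\[
B_g=\frac{2q(1-q)\,L+q^2g\,\Omega}{N\big(4N(1-q)+q^2g\big)} .
\]
If $0<g_1\le|\neigh_u\cup\neigh_v|\le g_2$ for every edge $\{u,v\}$, then $B_{g_1}\preceq B\preceq B_{g_2}$. In particular, $B=B_g$ whenever $|\neigh_u\cup\neigh_v|=g$ on all edges.
\end{theorem}
\begin{proof}
We have $g_1L\preceq\tilde L\preceq g_2L$ and $\int_0^\infty e^{-\tau L}Le^{-\tau L}d\tau=\Omega/2$. Hence
\[
\tfrac{g_1}2\,\Omega\preceq\T(L)\preceq\tfrac{g_2}2\,\Omega .
\]
Write $B_g=\alpha L+\beta\Omega$. The two coefficients are positive, and they satisfy $\alpha=q(1-N\beta)/(2N^2)$ and $(1-q)\beta=q\alpha g/2$. By Lemma~\ref{lem:two}, $\T(\Omega)=\Omega-L/(2N)$. Therefore
\begin{align*}
q\T(N^{-2}\1\1^*+B_g)&=\frac{q(1-N\beta)}{2N^2}\,L+q\beta\,\Omega+q\alpha\T(L)\\
&=B_g+q\alpha\Big(\T(L)-\frac g2\,\Omega\Big).
\end{align*}
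Apply Lemma~\ref{lem:comp} with $g=g_1$ and with $g=g_2$.
\end{proof}

\begin{corollary}[Regular graphs]\label{cor:reg}
On every symmetric $d$-regular graph, and for every $q\in(0,1)$,
\[
\frac12\le\frac{\trace B}{b}\le1,\qquad\text{where}\quad b=\frac{qd\,(N-q)}{N\big(2N(1-q)+q^2d\big)} .
\]
If the graph has no triangles, then $\trace B=b$.
\end{corollary}
\begin{proof}
On every edge $d\le|\neigh_u\cup\neigh_v|\le2d$, with equality on the right if there are no triangles. It remains to note that $\trace B_{2d}=b$ and $B_d\succeq B_{2d}/2$.
\end{proof}

\begin{example}[Ring, complete graph and star]
The equality $\trace B=b$ covers hypercubes, and rings and toroidal grids of side at least $4$. On the ring,
\[
\trace B=\frac{q(N-q)}{N\big(N(1-q)+q^2\big)}\sim\frac{q}{(1-q)N},
\]
which proves the order found numerically in~\cite{FF10}. Theorem~\ref{th:sym} is also exact, with $g=N$, on complete graphs and on stars. For the former it returns the known value $B=\frac{q}{(2-q)N}\Omega$. For the latter it gives $\trace B\to q^2/(2-q)^2$, although $\bar d<2$.
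\end{example}

\begin{corollary}[Irregular graphs]\label{cor:irr}
On every symmetric graph,
\[
\frac{q\,\bar d}{2N}+\frac{q^2\dmax^3}{4N^3\bar d}\le\trace B\le\frac{q(\dmax+1)}{(1-q)N}.
\]
If $\dmax=O(\bar d)$, then $\trace B=\Theta(\dmax/N)$. If $\bar d$ is bounded, as for trees and planar graphs, then the BGA is asymptotically unbiased if and only if $\dmax=o(N)$.
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Let $L^\dagger$ be the pseudoinverse of $L$, and let $\res(u,v)=(e_u-e_v)^*L^\dagger(e_u-e_v)$ be the effective resistance. By Lemma~\ref{lem:two} and~\eqref{eq:Tsym},
\[
a_1=\frac{\bar d}{2N},\qquad a_2=\frac{\trace(L^\dagger\tilde L)}{4N^2}=\frac1{4N^2}\sum_{\{u,v\}\text{ edge}}|\neigh_u\cup\neigh_v|\res(u,v).
\]
By Cauchy--Schwarz, $1=\big((e_u-e_v)^*e_u\big)^2\le\res(u,v)\,d_u$. Keeping only the edges at a node $v$ of maximum degree, we get
\[
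4N^2a_2\ge\dmax\sum_{u\in\neigh_v}\frac1{d_u}\ge\frac{\dmax^3}{N\bar d}.
\]
Theorem~\ref{th:series} gives the lower bound, and the last two claims follow.
\end{proof}

Together with Corollary~\ref{cor:reg}, this proves the conjecture of~\cite{FF10b}. One might hope for a criterion on the degrees which is valid for all graphs. There is none.

\begin{proposition}[Degrees do not decide]\label{prop:degrees}
There are two sequences of symmetric graphs, with the same degree sequences, such that for every $q$ the BGA is asymptotically unbiased on one and not on the other.
\end{proposition}
\begin{proof}
For $s\ge3$, put $k=s-1$ and $n=s(s-1)$. Let $F_1$ be the disjoint union of $k$ cliques of size $n$. Let $F_2$ be the Cartesian product of two cliques of sizes $s$ and $(s-1)^2$. Both graphs have $kn$ nodes and degree $n-1$. Obtain $\G_i$ from $F_i$ by adding a node $h$ adjacent to all the others, so that $N=kn+1$, and let $s\to\infty$.

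Let $L_\star$ be the Laplacian of the star centered at $h$. Let $z$ be the unit vector along $e_h-N^{-1}\1$, and let $\U=\{x: x_h=0,\ \1^*x=0\}$. Then $L_\star=Nzz^*+P_\U$, where $P_\U$ is the orthogonal projection on $\U$. In both graphs $Lz=Nz$, and on $\U$ the matrix $L$ acts as the identity plus the Laplacian of $F_i$.

\emph{The graphs $\G_1$ are biased.} Let $P_1$ be the projection on the vectors of $\U$ which are constant on each clique. On these vectors $L$ is the identity. The edges at $h$ have weight $N$ in $\tilde L$, so $\tilde L\succeq NL_\star\succeq NP_1$, and $\T(L)\succeq\frac N2P_1$.

Now let $x\in\U$ have zero sum on each clique. These vectors form a space of dimension $k(n-1)$, on which $L=(n+1)I$. For $v\ne h$, the vector $y^v$ has sum $-nx_v$ on the clique of $v$ and vanishes on the other cliques. Hence $\|P_1y^v\|^2=n(1-1/k)x_v^2$, and by~\eqref{eq:Tsym}
\[
x^*\T(P_1)x\ge\frac{n(1-1/k)}{2(n+1)}\,\|x\|^2 .
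\]
It follows that $\trace\T(P_1)\ge(\frac12-o(1))N$, and that
\[
a_3=\frac{\trace\T^2(L)}{2N^2}\ge\frac{\trace\T(P_1)}{4N}\ge\frac18-o(1).
\]

\emph{The graphs $\G_2$ are unbiased.} The smallest positive Laplacian eigenvalue of $F_2$ is $s$, so $L\succeq(s+1)I$ on $\U$. Let $J=e_he_h^*$. Then $N\Gamma(J)=L_\star$. Also $zz^*\preceq2J+\frac2NI$, because $|z^*x|\le|x_h|+\|x\|/\sqrt N$. Therefore
\[
\T(J)\preceq\frac12zz^*+\frac1{2(s+1)}I\preceq J+\frac1sI .
\]
Moreover, $L\preceq2\diag(d)\preceq2NJ+2nI$ and $\T(I)\preceq I$. By induction, $\T^j(L)\preceq2NJ+(2n+2Nj/s)I$ for all $j\ge0$. Thus
\[
a_{j+1}=\frac{\trace\T^j(L)}{2N^2}\le\frac{n+1}N+\frac js\to0 .
\]
As $a_0=0$, Theorem~\ref{th:series} concludes both cases.
\end{proof}

\section{Broadcast with collisions}\label{sec:Coll}
We now consider the CBGA on a $d$-regular graph, not necessarily symmetric. Put $r=1-p$, so that $\ell=dpr^d$ in~\eqref{eq:Q}. For two nodes $u,w$, let
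\[
c_{uw}=|\neigh_u^-\cap\neigh_w^-|,\qquad m_{uw}=|I_w\setminus I_u|=|I_u\setminus I_w| .
\]
Both nodes receive from a given common in-neighbor with probability $pr^{d+m_{uw}}$. Hence the matrix $M=\ell^{-1}\Exp\sum_v\1_{R_v}\1_{R_v}^*$ has entries
\[
M_{uw}=\frac{c_{uw}}{d}\,r^{m_{uw}} .
\]
It is positive semidefinite, its entries lie in $[0,1]$, and its diagonal entries equal $1$. Furthermore,
\begin{equation}\label{eq:kappa}
\kappa=\frac{\1^*M\1}{N}=\frac1{Nd}\sum_{u,w}c_{uw}(1-p)^{m_{uw}} .
\end{equation}

\subsection{Regular graphs}
The difficulty is that collisions correlate receptions from \emph{different} senders. The next lemma bounds their effect in terms of $M$ and of its average over neighborhoods,
\[
\tilde M=QMQ^*,\qquad\tilde M_{uw}=\frac1{d^2}\sum_{v\in\neigh_u^-}\sum_{v'\in\neigh_w^-}M_{vv'} .
\]

\begin{lemma}\label{lem:double}
For all $u,w\in\V$,
\[
\Xi_{uw}:=\frac1\ell\sum_{v\ne v'}M_{vv'}\Pr[u\in R_v,\ w\in R_{v'}]\le4\tilde M_{uw}+\sqrt{8M_{uw}\tilde M_{uw}} .
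\]
\end{lemma}
\begin{proof}
Write $m=m_{uw}$ and $c=c_{uw}$. For $v\ne v'$, the event in the sum is possible only if $v\in\neigh_u^-\setminus I_w$ and $v'\in\neigh_w^-\setminus I_u$. Its probability is then $p^2r^{d+m-1}$. So $\Xi_{uw}=0$ if $m=0$. If $m\ge1$, then
\[
\Xi_{uw}=\frac{pr^{m-1}}d\,W,\qquad W\le\min\{m^2,\ d^2\tilde M_{uw}\},
\]
where $W$ is the sum of $M_{vv'}$ over the possible pairs. We distinguish three cases.

Suppose $c<d/2$. Since $d+1-m=|I_u\cap I_w|\le c+2$, we have $d<2m+2\le4m$. Then $\Xi_{uw}\le4mpr^{m-1}\tilde M_{uw}\le4\tilde M_{uw}$, because $mpr^{m-1}$ is a binomial probability.

Suppose $c\ge d/2$ and $m=1$. Then $\Xi_{uw}\le1/d$. The terms with $v=v'$ give $\tilde M_{uw}\ge c/d^2\ge1/(2d)$, so $\Xi_{uw}\le2\tilde M_{uw}$.

Suppose $c\ge d/2$ and $m\ge2$. Then $r^m\le2M_{uw}$, and $m^2p^2r^{m-2}\le4\binom m2p^2r^{m-2}\le4$. Multiplying the two bounds on $W$, we obtain
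\[
\Xi_{uw}^2\le\big(m^2p^2r^{m-2}\big)\,r^m\tilde M_{uw}\le8M_{uw}\tilde M_{uw}.\qedhere
\]
\end{proof}

\begin{theorem}[Error and unbiasedness of CBGA]\label{th:CBGA}
On every regular graph, for all $p,q\in(0,1)$, and with $\kappa$ given by~\eqref{eq:kappa},
\[
\frac q4\,\frac\kappa N\le\trace B\le\frac{200\,q}{(1-q)^3}\,\frac\kappa N .
\]
On a sequence of regular graphs, the CBGA is asymptotically unbiased if and only if $\kappa=o(N)$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, set
\[
\Lambda=\trace(MS)=\Exp[\rho^*M\rho],\qquad\Lambda_0=\frac{2\kappa}{(1-q)N}.
\]
The entries of $M$ and $S$ are nonnegative and $M_{uu}=1$, so $\trace B\le\trace S\le\Lambda$. We shall bound $\Lambda$ in terms of $\Lambda_0$.

We first estimate the averaged matrix $Q^*SQ$. Proposition~\ref{prop:upper} gives $\|B\|\le q(d+1)/((1-q)N^2)$. Each column of $Q$ has sum $1$ and squared norm $1/d$. Hence, for all $v,v'$,
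\[
(Q^*SQ)_{vv'}\le\frac1{N^2}+\frac{\|B\|}d\le\frac2{(1-q)N^2}.
\]
Summing against $M$ and using~\eqref{eq:kappa},
\begin{equation}\label{eq:smooth}
\sum_{u,w}S_{uw}\tilde M_{uw}=\Exp\big[(Q^*\rho)^*M(Q^*\rho)\big]=\trace(MQ^*SQ)\le\Lambda_0 .
\end{equation}

Next, multiply~\eqref{eq:stat} by $M$ and take traces. With $H$ independent of $\rho$,
\begin{equation}\label{eq:test}
2\ell\big(\Lambda-\Exp[\rho^*MQ^*\rho]\big)=q\,\Exp\big[(H^*\rho)^*M(H^*\rho)\big].
\end{equation}
Since $M\succeq0$, the Cauchy--Schwarz inequality and~\eqref{eq:smooth} give
\[
\Exp[\rho^*MQ^*\rho]\le\sqrt{\Lambda\Lambda_0}.
\]
For the right-hand side of~\eqref{eq:test}, write $H^*\rho=\eta-\mu$, where $\eta_u=\rho_u\1_{\{u\in\rec\}}$ and $\mu_v=\rho(R_v)$. Both vectors are nonnegative, so
\[
(H^*\rho)^*M(H^*\rho)\le\eta^*M\eta+\sum_v\mu_v^2+\sum_{v\ne v'}M_{vv'}\mu_v\mu_{v'} .
\]
The first term has expectation at most $\ell\Lambda$, because $\Pr[u,w\in\rec]\le\ell$. The second has expectation $\ell\Lambda$, by the definition of $M$. The third has expectation $\ell\sum_{u,w}S_{uw}\Xi_{uw}$. By Lemma~\ref{lem:double}, Cauchy--Schwarz and~\eqref{eq:smooth},
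\[
\sum_{u,w}S_{uw}\Xi_{uw}\le4\Lambda_0+\sqrt{8\Lambda\Lambda_0}.
\]
Substituting in~\eqref{eq:test}, and using $2+\sqrt8<5$, we get
\[
2(1-q)\Lambda\le5\sqrt{\Lambda\Lambda_0}+4\Lambda_0 .
\]
Thus $y=(1-q)\sqrt{\Lambda/\Lambda_0}$ satisfies $2y^2\le5y+4$, which forces $y^2\le10$. We have proved that
\begin{equation}\label{eq:almost}
\trace B\le\frac{20\,\kappa}{(1-q)^3N}.
\end{equation}

For $q\ge1/4$ this implies the statement. For $q<1/4$ we use Theorem~\ref{th:series}, in which $a_0=0$, together with~\eqref{eq:almost} at $q=1/4$:
\[
\trace B=\sum_{k\ge1}a_kq^k\le4q\sum_{k\ge1}a_k4^{-k}\le80\Big(\frac43\Big)^3\frac{q\kappa}N\le\frac{200\,q\kappa}N .\qedhere
\]
\end{proof}

\subsection{Cayley graphs}
Every connected Cayley graph of a finite group, Abelian or not, is regular. Theorem~\ref{th:CBGA} therefore classifies all sequences of such graphs. Since $\sum_wc_{uw}=d^2$, and $m_{uw}\le d$ whenever $c_{uw}>0$, formula~\eqref{eq:kappa} gives
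\[
\max\{1,\ d(1-p)^d\}\le\kappa\le d .
\]
For a fixed generating set, both algorithms thus have $\trace B=\Theta(1/N)$, uniformly in $p$. This sharpens the unbiasedness theorems of~\cite{FF10}.

\begin{remark}[Role of $p$]
The value $p=1/(d+1)$ maximizes the reception probability $\ell$. For every $p\le1/(d+1)$ we have $d/e\le\kappa\le d$, so the two algorithms have errors of the same order, and are unbiased exactly when $d=o(N)$. For larger $p$, the number $\kappa$ may be much smaller, as the next example shows.
\end{remark}

\begin{example}[Paley graph]
Let $N\equiv1\pmod4$ be prime, and let $\G$ be the Cayley graph of $\mathbb Z_N$ generated by the nonzero squares. Its degree is $(N-1)/2$, so the BGA is not asymptotically unbiased. Two distinct nodes have $(N-5)/4$ common neighbors if they are adjacent, and $(N-1)/4$ otherwise. Hence, for the CBGA,
\[
\kappa=1+\frac{N-5}4(1-p)^{(N-1)/4}+\frac{N-1}4(1-p)^{(N+3)/4}.
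\]
The CBGA is then asymptotically unbiased if and only if $Np\to\infty$, and $\trace B=\Theta(1/N)$ as soon as $p\ge4\log N/(N-1)$. The price is that receptions become rarer. On the complete graph, by contrast, $\kappa=N-1$ for every $p$. The picture suggested in~\cite{FF10}, in which dense networks are biased and interference hardly affects the error, is therefore correct on regular graphs for $p\le1/(d+1)$, but not in general.
\end{example}

\section{Conclusion}\label{sec:conclusion}
On regular networks, the error of broadcast gossip has the order of the fraction of the network which shares a received message. This holds with and without collisions, and it gives a necessary and sufficient condition for asymptotic unbiasedness. On arbitrary networks, unbiasedness does not depend on the mixing parameter, and the worst-case error of the BGA has the order of the largest weight of a neighborhood.

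Two points remain open. On general irregular graphs, our criterion for $\trace B\to0$ involves all the coefficients $a_k$. We have no closed combinatorial form for it, and Proposition~\ref{prop:degrees} shows that such a form must use more than the degrees. Moreover, the constant in Theorem~\ref{th:CBGA} is uniform in the graph and in $p$, but we do not claim that the factor $(1-q)^{-3}$ is optimal. For the BGA on symmetric regular graphs, the exact behavior as $q\to1$ is given by Corollary~\ref{cor:reg} up to a factor $2$.

\end{document}
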